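# Continuum limits of the closed geometric crystal chains for arbitrary rank, length and carrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the continuum limits of the time evolutions $T_l^{(k)}$ of the closed geometric crystal chains, as $l\to\infty$ and as $l\to0$. The rank $n$, the length $L$, the number $k$ of rows of the carrier and the positive initial state are arbitrary. Takagi obtained two such limits for $n=4$ and $k=1$ under an assumption on the eigenvalues of the Lax matrix. We prove that assumption, derive his equations for all $n$ and $k$, and find the equations that replace them when $\gcd(n,L)>1$ or the conserved weights are unequal. The main tool is an exact differential equation for $T_l^{(k)}$ in the parameter $l$. It also shows that discrete orbits follow the limiting flows with an error that grows at most linearly in time.

## 1. Introduction

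Discrete integrable systems link soliton equations with cellular automata. The closed geometric crystal chains of Takagi and Yoshikawa [2] were built from the automaton side, by lifting the periodic box-ball systems with Frieden's geometric $R$-matrix [3]. A state is an array of positive numbers $u_i^{(\alpha)}$, with $i\in\mathbb Z/L\mathbb Z$ and $\alpha\in\mathbb Z/n\mathbb Z$. There is a time evolution $T_l^{(k)}$ for each $l>0$ and $1\le k\le n-1$, and the *weights* $w_\alpha=\prod_i u_i^{(\alpha)}$ are conserved.

Takagi [1] proposed two systems as continuum limits. The type I system requires $Lp\equiv1 \pmod n$ for some $0<p<n$, and reads

$$\dot u_i^{(\alpha)}=u_i^{(\alpha)}\sum_{j=1}^{\min(Lp-1,\,L(n-p))}\bigl(u_{i-j}^{(\alpha+j)}-u_{i+j}^{(\alpha-j)}\bigr).\tag{1}$$

The type II system is

$$\dot u_i^{(\alpha)}=u_i^{(\alpha)}\bigl(q_i^{(\alpha)}-q_i^{(\alpha+1)}\bigr),\qquad q_i^{(\alpha)}=\frac1{e^{(\alpha)}_{L-1}}\prod_{j=1}^{i-1}u_j^{(\alpha)}\prod_{j=i+1}^Lu_j^{(\alpha-1)},\tag{2}$$

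where $e_{L-1}^{(\alpha)}$ is the factor that makes $\sum_{i=1}^Lq_i^{(\alpha)}=1$. He derived both for $n=4$ and $k=1$, with $L$ odd in (1) and all $w_\alpha=1$ in (2). The derivations assume Puiseux expansions for the eigenvalues of the Lax matrix. The case $n=2$ with $L$ odd had been treated in [2, §2.3.2]. General $n$ and $k$ were left open in [1, §5.2], and we know of no later treatment.

The purpose of this paper is to settle that problem and to remove the restrictions on $L$ and the weights as well. There are four results.

- For every $l>0$, the map $T_l^{(k)}$ obeys an explicit differential equation in $l$, with commuting vector fields (Theorem 3).
- As $l\to\infty$, it is a scaling map of finite order composed with the exponential of a convergent series in $l^{-1/n}$. The leading flow is (1) if $\gcd(n,L)=1$, and a cubic extension of (1) otherwise (Theorem 6).
- As $l\to0$, it is a rational map composed with a flow that generalizes (2). The time step is governed by the ties among the weights (Theorem 11).
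- In each limit, $N$ steps of size $\delta$ differ from the limiting dynamics by $O(N\delta^2)$, uniformly for all $N$ (Theorem 16).

Several ideas come from earlier work. Suris [4] constructed interpolating flows for discrete Bogoyavlensky lattices. Kuznetsov and Vanhaecke [5] studied Bäcklund transformations through points of the spectral curve, and Zullo [6] viewed them as flows in their own parameter. The series in Theorem 6 has the form of a Miwa shift [7]. The exchange of the indices $i$ and $\alpha$ in §4 is the symmetry of Kajiwara, Noumi and Yamada [8]. Extra conserved quantities for non-coprime periods occur in [9] and, for $n=2$, in [2, Remark 4].

The paper is arranged as follows. In §2 we recall the chains and prove the equation in $l$. The limits $l\to\infty$ and $l\to0$ are treated in §3 and §4. In §5 we prove the convergence of orbits, and §6 contains concluding remarks.

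## 2. Differential equations in the carrier parameter

### 2.1. A review of the time evolutions

Fix $n,L\ge2$ and let $\Omega=(\mathbb R_{>0})^{nL}$ be the set of states. Let $\Lambda$ be the $n\times n$ matrix whose nonzero entries are $\Lambda_{\alpha+1,\alpha}=1$ and $\Lambda_{1n}=\lambda$. Put

$$\mathcal M_i=\Lambda+\operatorname{diag}(u_i^{(1)},\dots,u_i^{(n)}),\qquad \mathcal L_i=\mathcal M_i\mathcal M_{i+1}\cdots\mathcal M_{i+L-1}.$$

The $\mathcal L_i$ share one characteristic polynomial, and $\mathcal L=\mathcal L_1$ is the Lax matrix. We write

$$d=\gcd(n,L),\qquad M=nL/d,\qquad \Gamma_r=\{(i,\alpha): i+\alpha\equiv r \bmod d\}.$$

Each $\Gamma_r$ is one orbit, of length $M$, of the translation $(i,\alpha)\mapsto(i+1,\alpha-1)$. Let $\bar u_r$ be the mean of $u$ over $\Gamma_r$.

We identify a row vector with a sequence satisfying $\psi_{\alpha+n}=\lambda\psi_\alpha$, and call $\lambda$ its multiplier. Then $(\psi\Lambda)_\alpha=\psi_{\alpha+1}$. A matrix $G=\sum_{m=0}^k\Lambda^m\operatorname{diag}(a_m)$ is thus a difference operator,

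$$(\psi G)_\alpha=\sum_m a_m^{(\alpha)}\psi_{\alpha+m}.$$

It is *monic of order $k$* if $a_k=1$.

Let $K$ be a space of sequences with a common multiplier and basis $\psi^1,\dots,\psi^k$. Suppose that the Casoratians $\tau^{(\alpha)}=\det(\psi^j_{\alpha+m})_{0\le m<k,\,1\le j\le k}$ are all nonzero. By Cramer's rule, exactly one monic operator $G$ of order $k$ annihilates $K$, and its lowest coefficient is

$$a_0^{(\alpha)}=(-1)^k\tau^{(\alpha+1)}/\tau^{(\alpha)}.\tag{3}$$

No nonzero operator of smaller order annihilates $K$. Division with remainder therefore shows that every operator annihilating $K$ has $G$ as a left factor.

Fix $k$ and $l$, and set $\lambda_0=(-1)^{n-k-1}l$. Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $\mathcal L(\lambda_0)$ in order of increasing modulus.

**Lemma 1.** *We have $|\mu_k|<|\mu_{k+1}|$. Let $\Pi_i$ be the spectral projector of $\mathcal L_i(\lambda_0)$ for $\mu_1,\dots,\mu_k$, and let $K_i$ be its row space. Then all Casoratians of $K_i$ are nonzero.*

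*Proof.* Index the basis of $\wedge^{n-k}\mathbb R^n$ by the positions of $n-k$ particles on a ring. The matrix $\wedge^{n-k}\mathcal M_i(\lambda_0)$ lets each particle stay or advance by one step. Its entries are nonnegative, because the sign of $\lambda_0$ cancels the reordering sign of the step $n\to1$. It is irreducible and has positive diagonal. Hence $\wedge^{n-k}\mathcal L_i(\lambda_0)$ is primitive.

By the Perron–Frobenius theorem, its eigenvalue $\mu_{k+1}\cdots\mu_n$ is simple and strictly dominant. This gives the gap and shows that $\ker\Pi_i$ has positive Plücker coordinates. So its annihilator $K_i$ has nonzero Plücker coordinates. Each Casoratian is one of these times a power of $\lambda_0$, up to sign. ∎

Let $G_i$ be the monic operator of order $k$ that annihilates $K_i$, and let $g_i^{(\alpha)}\neq0$ be its lowest coefficient. Both $\Pi_i$ and $G_i$ are real analytic in $(u,l)$.

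As $\lambda\to\infty$, the matrix $\Lambda^{-k}G_i$ tends to an upper unitriangular matrix. So $\det G_i$ has degree $k$ in $\lambda$. Since $G_i(\lambda_0)$ has corank at least $k$, its corank is exactly $k$ and

$$\det G_i=\pm(\lambda-\lambda_0)^k,\tag{4}$$

with a sign independent of $i$.

**Proposition 2.** *There is a unique $u'\in\Omega$ whose matrices satisfy $\mathcal M_iG_{i+1}=G_i\mathcal M_i'$ for all $i$. It satisfies*

$$u_i'^{(\alpha)}=u_i^{(\alpha)}g_{i+1}^{(\alpha)}/g_i^{(\alpha)},\qquad \bar u'_r=\bar u_{r+k}.\tag{5}$$

*The map $u\mapsto u'$ preserves $\det(\mu-\mathcal L(\lambda))$, the weights $w_\alpha$ and the products $s_i=\prod_\alpha u_i^{(\alpha)}$.*

*Proof.* From $\mathcal L_i\mathcal M_i=\mathcal M_i\mathcal L_{i+1}$ we get $K_i\mathcal M_i\subset K_{i+1}$. Thus $\mathcal M_iG_{i+1}$ is monic of order $k+1$ and annihilates $K_i$. It therefore equals $G_i\mathcal M'_i$ with $\mathcal M_i'$ monic of order one.

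The lowest coefficients give the first formula in (5). The ratio $g_{i+1}^{(\alpha)}/g_i^{(\alpha)}$ never vanishes on the connected set $\Omega$, and it equals $1$ at states independent of $i$. Hence $u'\in\Omega$.

Let $h_i$ be the coefficient of order $k-1$ in $G_i$. The coefficients of order $k$ give

$$u_i'^{(\alpha)}-u_i^{(\alpha+k)}=h_{i+1}^{(\alpha)}-h_i^{(\alpha+1)}.$$

Summing over $\Gamma_r$ proves the second formula. The conservation laws follow from $\mathcal L_i'=G_i^{-1}\mathcal L_iG_i$, from (5) and from (4), respectively. ∎

We define $T_l^{(k)}u=u'$. When all $s_i$ are equal, this is the time evolution of [2, Theorem 27]. There it is defined by the unique positive solution of $\mathcal Lg=g\mathcal L'$, where $g$ is Frieden's matrix of a $k$-row carrier. That matrix is monic of order $k$. Its column space at $\lambda_0$ is the plane whose Plücker vector is the Perron–Frobenius vector of $\wedge^{n-k}\mathcal L(\lambda_0)$ [2, §3.2], [3]. Hence $g=G_1$. We shall not need the $s_i$ to be equal.

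### 2.2. Definitions and the first result

Define a vector field on $\Omega$ by

$$V_l^{(k)}:\qquad \dot u_i^{(\alpha)}=u_i^{(\alpha)}\bigl((\Pi_{i+1})_{\alpha\alpha}-(\Pi_i)_{\alpha\alpha}\bigr).\tag{6}$$

We write $\exp(X)$ for the time-one map of a vector field $X$.

**Theorem 3.** *For all $l>0$ and $1\le k\le n-1$,*

$$l\,\partial_lT_l^{(k)}=V_l^{(k)}\circ T_l^{(k)}.\tag{7}$$

*The fields $V_l^{(k)}$ are complete, commute with one another and are invariant under all the time evolutions. They conserve $\det(\mu-\mathcal L(\lambda))$, $w_\alpha$, $s_i$ and $\bar u_r$. Moreover,*

$$T_l^{(k)}=\exp\Bigl(\int_{l'}^lV_t^{(k)}\frac{dt}t\Bigr)\circ T_{l'}^{(k)}\qquad(l,l'>0).\tag{8}$$

### 2.3. Proof of Theorem 3

Primes refer to the state $u'=T_l^{(k)}u$. The theorem rests on the following two statements.

**Proposition 4.** *The column kernel of $G_i(\lambda_0)$ is the range of $\Pi_i'$, and*

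$$B_i:=l\,G_i^{-1}\partial_lG_i=\frac{\lambda_0}{\lambda_0-\lambda}\Pi_i'-(\Pi_i')_+,\tag{9}$$

*where $+$ denotes the strictly upper triangular part.*

*Proof.* We drop the index $i$. The minors of $G$ of order $n-1$ vanish to order at least $k-1$ at $\lambda_0$. By (4), the only finite singularity of $G^{-1}$ is a simple pole:

$$G^{-1}=\frac{\mathcal R}{\lambda-\lambda_0}+\mathcal R_0+\cdots.$$

At $\lambda=\lambda_0$ we have

$$G\mathcal R=\mathcal RG=0,\qquad \mathcal R\,\partial_\lambda G+\mathcal R_0G=1.$$

Thus $\mathcal R\,\partial_\lambda G$ is the identity on $K':=\ker G(\lambda_0)$. It follows that $\mathcal R$ has column space $K'$ and row space $K$.

The residue of $\mathcal L'G^{-1}=G^{-1}\mathcal L$ is $\mathcal L'(\lambda_0)\mathcal R=\mathcal R\mathcal L(\lambda_0)$. Hence $\Pi'\mathcal R=\mathcal R\Pi=\mathcal R$, and $K'$ is the range of $\Pi'$.

Take a smooth family $x(l)\in K'$. Differentiate $G(\lambda_0)x=0$ in $l$, using $l\,\partial_l\lambda_0=\lambda_0$, and multiply by $\mathcal R$. This gives

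$$l\,\mathcal R\,(\partial_lG)(\lambda_0)\,x=-\lambda_0x.$$

So the residue of $B$ is $-\lambda_0$ times a projector onto $K'$. This projector commutes with $\mathcal L'(\lambda_0)$, because $[\mathcal L',B]=l\,\partial_l\mathcal L'$ is polynomial in $\lambda$. By the gap in Lemma 1, it is $\Pi'$.

Since $\partial_lG$ has order less than $k$, the matrix $B$ has a strictly upper triangular limit $B(\infty)$. Since $G(0)$ is lower triangular, so is $B(0)=\Pi'+B(\infty)$. Therefore $B(\infty)=-\Pi'_+$. ∎

**Lemma 5.** *The maps $T_l^{(k)}$ are commuting diffeomorphisms of $\Omega$.*

*Proof.* For invertibility we use the reflection in the antidiagonal, as in [2, §2.2.3]. This reflection $X\mapsto X^\flat$ reverses products and fixes $\Lambda$. Put $(\iota u)_i^{(\alpha)}=u_{-i}^{(1-\alpha)}$. Reflecting the relation in Proposition 2 gives

$$\mathcal M_i(\iota u')\,G_{-i}^\flat=G_{1-i}^\flat\,\mathcal M_i(\iota u).$$

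By the first assertion of Proposition 4, $G_{1-i}^\flat$ is the operator $G_i$ of the state $\iota u'$. Hence $T\iota T=\iota$ for $T=T_l^{(k)}$, and $T^{-1}=\iota T\iota$.

Now let $\tilde T$ be another time evolution, with data marked by tildes, and suppose $\tilde\lambda_0\ne\lambda_0$. The matrix $G_i(\tilde\lambda_0)$ is invertible and conjugates $\mathcal L_i(\tilde\lambda_0)$ to $\mathcal L_i'(\tilde\lambda_0)$. Thus $\tilde K_iG_i=\tilde K_i'$.

The composite $\tilde TT$ is therefore intertwined by $G_i\tilde G_i'$. This monic operator has order $k+\tilde k$, has nowhere vanishing lowest coefficient, and annihilates $K_i\oplus\tilde K_i$. These properties determine it, and they are symmetric in $T$ and $\tilde T$. Hence $\tilde TT=T\tilde T$. The case $\tilde\lambda_0=\lambda_0$ follows by continuity. ∎

*Proof of Theorem 3.* The diagonal of (9) at $\lambda=0$ is

$$l\,\partial_l\log g_i^{(\alpha)}=(\Pi_i')_{\alpha\alpha}.$$

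Together with (5), this proves (7).

The quantities listed in the theorem take values at $T_l^{(k)}u$ that do not depend on $l$. Since $T_l^{(k)}$ is onto, they are first integrals of $V_l^{(k)}$. In particular $\sum u_i^{(\alpha)}$ and $\prod u_i^{(\alpha)}$ are conserved. Their joint level sets in $\Omega$ are compact, which gives completeness, also for the integral in (8).

Differentiating $T\tilde T=\tilde TT$ in the parameter of $\tilde T$ shows that $T$ preserves $\tilde V$. Differentiating this statement in the parameter of $T$ gives $[V,\tilde V]=0$. Because the fields commute, the right side of (8) solves (7). It has the correct value at $l=l'$, so (8) follows. ∎

By (9), the flow (6) has the Lax triad form $\dot{\mathcal M}_i=\mathcal M_iB_{i+1}-B_i\mathcal M_i$, with $B_i$ built from the projector of the current state.

## 3. Limit for the type I differential equations

### 3.1. Definitions and the second result

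Define a scaling map $S$ and normalized variables by

$$(Su)_i^{(\alpha)}=u_i^{(\alpha)}\frac{\bar u_{i+\alpha+1}}{\bar u_{i+\alpha}},\qquad \tilde u_i^{(\alpha)}=\frac{c\,u_i^{(\alpha)}}{\bar u_{i+\alpha}},\qquad c=(\bar u_1\cdots\bar u_d)^{1/d}.$$

The map $S$ permutes the means $\bar u_r$ cyclically. Hence $S^k$ multiplies $u$ on $\Gamma_r$ by $\bar u_{r+k}/\bar u_r$, and $S$ has order $d$. Put

$$\theta_i^{(\alpha)}=\frac1M\sum_{t=0}^{M-1}\Bigl(t-\frac{M-1}2\Bigr)\tilde u_{i+t}^{(\alpha-1-t)},\qquad F_i^{(\alpha)}=\theta_{i+1}^{(\alpha)}-\theta_{i+1}^{(\alpha+1)}-\theta_i^{(\alpha)}+\theta_i^{(\alpha+1)}.$$

Our extension of the type I system is

$$\dot u_i^{(\alpha)}=u_i^{(\alpha)}\bigl(F_i^{(\alpha)}-\langle F\rangle_{i+\alpha}\bigr),\qquad \langle F\rangle_r=\frac1{M\bar u_r}\sum_{(j,\beta)\in\Gamma_r}u_j^{(\beta)}F_j^{(\beta)}.\tag{10}$$

It conserves the $\bar u_r$, and on their level sets it is polynomial of degree at most three.

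**Theorem 6.** *There are commuting real analytic vector fields $X_m$ on $\Omega$, for $m\geq 1$ with $n\nmid m$, that are independent of $k$ and have the following property. For every $k$ and $l$ we have $T_l^{(k)}=\exp(H)\circ S^k$, where $H=-\int_l^\infty V_t^{(k)}dt/t$. On each compact set, for sufficiently small $\delta=l^{-1/n}$, the field $H$ is the uniformly convergent series*

$$H=\sum_{m\ge1,\ n\nmid m}\frac{(-1)^{m-1}}m\,\frac{\sin(\pi km/n)}{\sin(\pi m/n)}\,\delta^mX_m.\tag{11}$$

*The field $X_1$ is (10). If $d=1$, then $S$ is the identity and (10) coincides with (1).*

### 3.2. Proof of Theorem 6

Eigenvectors of all the $\mathcal L_i$ are obtained from the linear problems $\psi_{i+1}=\psi_i\mathcal M_i$ and $\chi_i=\mathcal M_i\chi_{i+1}$, that is,

$$\psi_{i+1,\alpha}=\psi_{i,\alpha+1}+u_i^{(\alpha)}\psi_{i,\alpha},\qquad \chi_{i,\alpha}=\chi_{i+1,\alpha-1}+u_i^{(\alpha)}\chi_{i+1,\alpha}.\tag{12}$$

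Suppose $\psi$ has multipliers $\lambda$ in $\alpha$ and $\mu$ in $i$, and $\chi$ has the inverse multipliers. Then $\psi_i$ and $\chi_i$ are left and right eigenvectors of $\mathcal L_i(\lambda)$ for the eigenvalue $\mu$. The pairing $\psi_i\chi_i$ does not depend on $i$.

**Lemma 7.** *Near $\epsilon=0$ and any point of $\Omega$, there are a scalar $\rho=1+c\epsilon+O(\epsilon^2)$ and doubly periodic arrays $f,f^*$, all holomorphic in $(\epsilon,u)$, such that*

$$\rho f_{i+1,\alpha}=f_{i,\alpha+1}+\epsilon u_i^{(\alpha)}f_{i,\alpha},\qquad \rho f^*_{i,\alpha}=f^*_{i+1,\alpha-1}+\epsilon u_i^{(\alpha)}f^*_{i+1,\alpha},\tag{13}$$

*and $\sum_{\alpha=1}^n f_{i,\alpha}f^*_{i,\alpha}=n$. At $\epsilon=0$ their values on $\Gamma_r$ are $f_r$ and $1/f_r$, where $f_r>0$ and $cf_{r+1}=\bar u_rf_r$.*

*Proof.* We use the reduction process of [10, II §2.3]. Equations (13) are the right and left eigenvalue problems for the $nL\times nL$ matrix $C=C_0+\epsilon C_1$, where

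$$(C_0f)_{i+1,\alpha}=f_{i,\alpha+1},\qquad (C_1f)_{i+1,\alpha}=u_i^{(\alpha)}f_{i,\alpha}.$$

The matrix $C_0$ is a permutation matrix. Its eigenprojector $\mathcal P_0$ for the eigenvalue $1$ averages over each $\Gamma_r$.

Let $\mathcal P$ be the Riesz projector of $C$ for a small circle around $1$. Then $\epsilon^{-1}(C-1)\mathcal P$ is holomorphic in $(\epsilon,u)$, and at $\epsilon=0$ it equals $\mathcal P_0C_1\mathcal P_0$. On arrays that are constant on each $\Gamma_r$, this matrix acts by $(\mathcal P_0C_1f)_{r+1}=\bar u_rf_r$.

Its nonzero eigenvalues are the $d$ distinct roots of $x^d=c^d$. So $c$ is a simple eigenvalue, with eigenvectors $(f_r)$ and $(1/f_r)$. It continues holomorphically together with its eigenvectors, and these solve (13).

For $\epsilon\ne0$ the arrays

$$\psi_{i,\alpha}=\rho^i\epsilon^{-i-\alpha}f_{i,\alpha},\qquad \chi_{i,\alpha}=\rho^{-i}\epsilon^{i+\alpha}f^*_{i,\alpha}\tag{14}$$

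solve (12). Hence $\sum_\alpha f_{i,\alpha}f^*_{i,\alpha}$ is independent of $i$. It equals $n$ at $\epsilon=0$, so a rescaling of $f^*$ makes it identically $n$. ∎

The multipliers in (14) are $\lambda=\epsilon^{-n}$ and $\mu=(\rho/\epsilon)^L$. The solutions of $\epsilon^{-n}=\lambda_0$ are

$$\epsilon_j=-\delta\zeta_j,\qquad \zeta_j=e^{\pi\sqrt{-1}(2j-k-1)/n}\qquad(1\le j\le n).$$

They give the eigenvalues

$$\mu(\epsilon_j)=(-\delta\zeta_j)^{-L}\bigl(1-Lc\,\delta\zeta_j+O(\delta^2)\bigr).\tag{15}$$

Since $c>0$, the first two terms distinguish these eigenvalues for small $\delta$, so they exhaust the spectrum. This proves the expansion assumed in [1, §4.2], for all $n$ and $L$.

We have $\operatorname{Re}\zeta_j\ge\cos(\pi(k-1)/n)$ for $j\le k$, and $\operatorname{Re}\zeta_j\le\cos(\pi(k+1)/n)$ for $j>k$. Hence the $k$ eigenvalues of smallest modulus are those with $j\le k$.

Expand

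$$f_{i,\alpha}f^*_{i,\alpha}=1+\sum_{m\ge1}\epsilon^my_{m,i}^{(\alpha)},$$

and let $X_m$ be the field $\dot u_i^{(\alpha)}=u_i^{(\alpha)}(y_{m,i+1}^{(\alpha)}-y_{m,i}^{(\alpha)})$. The $(\alpha,\alpha)$ entry of the eigenprojector for $\mu(\epsilon_j)$ is $f_{i,\alpha}f_{i,\alpha}^*/n$, evaluated at $\epsilon_j$. The $n$ eigenprojectors sum to the identity, so $y_m=0$ when $n\mid m$.

Summing over $j\le k$ instead, and evaluating the geometric sum $\sum_{j\le k}\zeta_j^m$, gives

$$V_l^{(k)}=\frac1n\sum_{m\ge1,\ n\nmid m}(-\delta)^m\frac{\sin(\pi km/n)}{\sin(\pi m/n)}X_m.\tag{16}$$

Take $k=1$ and compare coefficients in Theorem 3. This shows that the $X_m$ commute and have the first integrals listed there.

Since $dl/l=-n\,d\delta/\delta$, integration of (16) gives (11). The theorem now follows by letting $l'\to\infty$ in (8) and applying the next two lemmas.

**Lemma 8.** *As $l\to\infty$, the map $T_l^{(k)}$ tends to $S^k$.*

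*Proof.* Use the basis $\psi_i(\epsilon_j)$, $j\le k$, of $K_i$ in (3). Since $\prod_{j\le k}\epsilon_j=(-\delta)^k$, we obtain

$$\delta^kg_i^{(\alpha)}=\frac{\det\bigl(\zeta_j^{-m}f_{i,\alpha+1+m}(\epsilon_j)\bigr)}{\det\bigl(\zeta_j^{-m}f_{i,\alpha+m}(\epsilon_j)\bigr)}\longrightarrow\frac{f_{r+k}}{f_r},\qquad r=i+\alpha.$$

In the limit the nonzero Vandermonde factors cancel. By (5), the ratio $u_i'^{(\alpha)}/u_i^{(\alpha)}$ tends to

$$\frac{f_{r+k+1}f_r}{f_{r+1}f_{r+k}}=\frac{\bar u_{r+k}}{\bar u_r}.\qquad ∎$$

**Lemma 9.** *The field $X_1$ is (10), and it is (1) when $d=1$.*

*Proof.* Write $y=y_1$. Multiply the first equation in (13) by $f^*_{i+1,\alpha}$. Multiply the second, taken at $\alpha+1$, by $f_{i,\alpha+1}$. Subtract and take the coefficient of $\epsilon$. Since $f_r/f_{r+1}=c/\bar u_r$, the result is

$$y_{i+1}^{(\alpha)}-y_i^{(\alpha+1)}=\tilde u_i^{(\alpha)}-\tilde u_i^{(\alpha+1)}.\tag{17}$$

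The mean of $\tilde u$ on each $\Gamma_r$ is $c$. Shifting the summation index in the definition of $\theta$ therefore gives

$$\theta_{i+1}^{(\alpha)}-\theta_i^{(\alpha+1)}=\tilde u_i^{(\alpha)}-c.$$

So the general solution of (17) is

$$y_i^{(\alpha)}=\theta_i^{(\alpha)}-\theta_i^{(\alpha+1)}+\phi_{i+\alpha},$$

with $\phi$ a $d$-periodic sequence. Hence $y_{i+1}^{(\alpha)}-y_i^{(\alpha)}=F_i^{(\alpha)}+\phi_{r+1}-\phi_r$ on $\Gamma_r$. Conservation of $\bar u_r$ forces $\phi_{r+1}-\phi_r=-\langle F\rangle_r$, which is (10).

If $d=1$, then $\tilde u=u$, and (17) determines $y$ up to a constant. By [1, §2.2], the array $y_i^{(\alpha)}=\sum_{j=0}^{Lp-1}u_{i+j}^{(\alpha-j)}$ solves (17), and its difference $y_{i+1}^{(\alpha)}-y_i^{(\alpha)}$ is the sum in (1). ∎

### 3.3. Properties of the limit equation

Since the $\bar u_r$ are conserved, $\tilde u$ satisfies $\dot{\tilde u}_i^{(\alpha)}=\tilde u_i^{(\alpha)}(y_{i+1}^{(\alpha)}-y_i^{(\alpha)})$. This equation and (17) are the entries of

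$$\frac{d}{dt}\mathcal M_i(\tilde u)=\mathcal M_i(\tilde u)\mathcal Y_{i+1}-\mathcal Y_i\mathcal M_i(\tilde u),\qquad \mathcal Y_i=\Lambda+\operatorname{diag}(y_i).$$

Thus the Lax triads of [1] persist for $d>1$ in the normalized variables.

The flow (10) is nontrivial unless $n=L=2$. To see this, linearize it at $u\equiv1$ on the mode $\omega^i\eta^\alpha$, where $\omega^L=\eta^n=1$ and $\omega\ne\eta$. The eigenvalue is $(\omega-1)(1-\eta)/(\omega-\eta)$, which is nonzero when $\omega,\eta\ne1$.

**Remark 10.** Let $n=2$ and let $L$ be even, the case excluded in [2, §2.3.2]. Let $a_i$ and $b_i$ be the values of $\tilde u$ at site $i$ on $\Gamma_0$ and $\Gamma_1$. Then $a_ib_i$ is constant, and (10) becomes

$$\dot a_i=a_i\Bigl(F_i-\frac{\sum_ja_jF_j}{\sum_ja_j}\Bigr),\qquad F_i=\sum_{t=1}^{L-1}\frac{2t-L}L\,(a_{i+t}-b_{i+t}).$$

The rise in degree resembles the difference between odd and even periods in the Noumi–Yamada systems [11].

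## 4. Limit for the type II differential equations

### 4.1. Definitions and the third result

For $\mu>0$, let $\hat\Lambda$ be the $L\times L$ analogue of $\Lambda$, with $\mu$ in the corner. The matrix $\operatorname{diag}(u_1^{(\alpha)},\dots,u_L^{(\alpha)})-\hat\Lambda$ has determinant $w_\alpha-\mu$. Its adjugate $A_\alpha$ has the positive entries

$$(A_\alpha)_{ij}=\prod_{t=1}^{j-1}u_t^{(\alpha)}\prod_{t=i+1}^Lu_t^{(\alpha)}\quad(i\ge j),\qquad (A_\alpha)_{ij}=\mu\prod_{t=i+1}^{j-1}u_t^{(\alpha)}\quad(i<j).\tag{18}$$

Let $E(\mu)$ be the common Perron–Frobenius eigenvalue of the matrices $\mathsf A_\alpha=A_{\alpha+n-1}\cdots A_{\alpha+1}A_\alpha$. Choose positive left and right eigenvectors $P_\alpha$ and $Q_\alpha$ of $\mathsf A_\alpha$ such that

$$P_\alpha=P_{\alpha+1}A_\alpha,\qquad Q_{\alpha+1}=A_\alpha Q_\alpha,\qquad P_\alpha Q_\alpha=1.\tag{19}$$

Then $P_{\alpha+n}=P_\alpha/E$ and $Q_{\alpha+n}=EQ_\alpha$. Extend their components by $P_{\alpha,i+L}=\mu P_{\alpha,i}$ and $Q_{\alpha,i+L}=Q_{\alpha,i}/\mu$.

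We define a vector field and a map on $\Omega$ by

$$Z_\mu:\quad\dot u_i^{(\alpha)}=u_i^{(\alpha)}\bigl(q_i^{(\alpha)}-q_i^{(\alpha+1)}\bigr),\qquad q_i^{(\alpha)}=P_{\alpha,i}Q_{\alpha,i},\tag{20}$$

$$(\mathsf D_\mu u)_i^{(\alpha)}=u_i^{(\alpha)}\frac{P_{\alpha+1,i+1}P_{\alpha,i}}{P_{\alpha,i+1}P_{\alpha+1,i}}.\tag{21}$$

Both preserve the weights. Since $E$ is a simple eigenvalue, all these objects extend holomorphically to a neighbourhood of the positive values of $(\mu,u)$.

Fix the weights, and let $\Omega_w\subset\Omega$ be the corresponding submanifold. Write $w_{(1)}\le\dots\le w_{(n)}$ for the ordered weights, and set

$$W=w_{(k)},\qquad m=\#\{\alpha:w_\alpha=W\},\qquad \kappa=k-\#\{\alpha:w_\alpha<W\}.$$

Thus $1\le\kappa\le m$, and $\kappa<m$ exactly when $w_{(k)}=w_{(k+1)}$.

**Theorem 11.** *On $\Omega_w$, for every $k$ and $l$, we have $T_l^{(k)}=\exp(H)\circ T_0^{(k)}$, where*

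$$T_0^{(k)}=\mathsf D_{w_{(k)}}\circ\cdots\circ\mathsf D_{w_{(1)}},\qquad H=\int_0^lV_t^{(k)}\frac{dt}t.$$

*On each compact set, for small $l$, the field $H=\delta\hat Z+O(\delta^2)$ is a convergent power series in $\delta$, with $\delta$ and $\hat Z$ as follows.*

*(a) If $w_{(k)}=w_{(k+1)}$, then $\delta=l^{1/m}$ and*

$$\hat Z=\frac{\sin(\pi\kappa/m)}{\sin(\pi/m)}\,\frac\gamma W\,Z_W,\qquad \gamma=\Bigl(\frac{E(W)}{\prod_{w_\alpha\ne W}|w_\alpha-W|}\Bigr)^{1/m}.$$

*The factor $\gamma$ is a conserved quantity.*

*(b) If $w_{(k)}<w_{(k+1)}$, then $\delta=l$ and*

$$\hat Z=(-1)^k\sum_{W'\le W}\operatorname*{Res}_{\mu=W'}\frac{E(\mu)Z_\mu}{\mu\prod_\alpha(w_\alpha-\mu)},$$

*where $W'$ runs over the distinct weights.*

### 4.2. Proof of Theorem 11

Put $p(\mu)=\prod_\alpha(\mu-w_\alpha)$. For $\mu$ different from the weights, define $\varpi_\alpha$ by $\varpi_1=1$ and $\varpi_{\alpha+1}=(\mu-w_\alpha)\varpi_\alpha$.

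**Lemma 12.** *The arrays*

$$\psi_{i,\alpha}=\varpi_\alpha P_{\alpha,i},\qquad \chi_{i,\alpha}=Q_{\alpha+1,i-1}/\varpi_{\alpha+1}$$

*solve (12), with multipliers $\lambda=p(\mu)/E(\mu)$ and $\mu$ for $\psi$, and the inverse multipliers for $\chi$. On $\Omega$, the function $E$ is determined by $\det(\mu-\mathcal L(\lambda))$.*

*Proof.* Multiplying (19) by $\hat\Lambda-\operatorname{diag}(u^{(\alpha)})$ gives

$$P_{\alpha,i+1}-u_i^{(\alpha)}P_{\alpha,i}=(\mu-w_\alpha)P_{\alpha+1,i},$$

$$Q_{\alpha+1,i-1}-u_i^{(\alpha)}Q_{\alpha+1,i}=(\mu-w_\alpha)Q_{\alpha,i}.$$

These are equivalent to (12), and the multipliers can be read off.

Let $\mu>0$ differ from the weights, which are the eigenvalues of $\mathcal L(0)$. The roots $\lambda$ of $\det(\mu-\mathcal L(\lambda))$ are then nonzero. They are exactly the $\lambda$ for which the first equation of (12) has a nonzero solution with multipliers $\lambda$ and $\mu$. Reading that equation as a recursion in $\alpha$, they are the eigenvalues of $p(\mu)\mathsf A_1^{-1}$. So $p(\mu)/E(\mu)$ is the root of least modulus. At the weights, $E$ is determined by continuity. ∎

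We next locate the spectrum of $\mathcal L(\lambda_0)$ for small $l$. By Lemma 12, each solution of $p(\mu)=\lambda_0E(\mu)$ is an eigenvalue.

Let $W'$ be a weight of multiplicity $m'$, and suppose $a'$ of the weights are smaller. Near $W'$ the equation becomes

$$x(\mu)^{m'}=(-1)^{k-a'-1}l,\qquad x(\mu)=(W'-\mu)\Bigl(\frac{\prod_{w_\alpha\ne W'}|w_\alpha-\mu|}{E(\mu)}\Bigr)^{1/m'}.$$

Here $x$ is continued holomorphically from real $\mu$, and it is a local coordinate at $W'$. So there are $m'$ distinct solutions near $W'$, each holomorphic in $l^{1/m'}$. Altogether we obtain $n$ simple eigenvalues. This proves the expansion assumed in [1, §4.3], for arbitrary weights.

The eigenvalues near $W$ are

$$W-\gamma\,l^{1/m}\xi_j+O(l^{2/m}),\qquad \xi_j=e^{\pi\sqrt{-1}(2j-\kappa-1)/m}\quad(1\le j\le m).\tag{22}$$

Comparing real parts as in §3.2, the $k$ smallest eigenvalues are all those near weights $W'<W$, together with those in (22) having $j\le\kappa$. We label them as continuous branches $\mu_1(l),\dots,\mu_k(l)$ with $\mu_j(0)=w_{(j)}$.

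**Lemma 13.** *For small $l$,*

$$V_l^{(k)}=-\sum_{j=1}^k\frac l{\mu_j}\frac{d\mu_j}{dl}\,Z_{\mu_j}.$$

*Proof.* Take $\psi,\chi$ from Lemma 12 at $\mu=\mu_j$. Then $\psi_{i,\alpha}\chi_{i+1,\alpha-1}=q_i^{(\alpha)}$, and (12) gives

$$\psi_{i+1,\alpha}\chi_{i+1,\alpha}-\psi_{i,\alpha}\chi_{i,\alpha}=q_i^{(\alpha+1)}-q_i^{(\alpha)}.$$

The eigenprojector is $\chi_i\psi_i/(\psi_1\chi_1)$, so it remains to compute the denominator. The only nonzero entry of $\partial_\lambda\mathcal M_i$ is a $1$ in position $(1,n)$. Differentiating the eigenvalue equation gives

$$\frac{d\mu}{d\lambda}\,\psi_1\chi_1=\psi_1(\partial_\lambda\mathcal L)\chi_1=\mu\sum_{i=1}^L\psi_{i,1}\chi_{i+1,n}=\frac\mu\lambda\sum_{i=1}^Lq_i^{(1)}=\frac\mu\lambda.$$

Hence $1/(\psi_1\chi_1)=d\log\mu_j/d\log l$. Summing over $j\le k$ in (6) proves the lemma. ∎

**Lemma 14.** *For small $l$, we have $T_l^{(k)}u=\mathsf D_{\mu_k}\cdots\mathsf D_{\mu_1}u$. In particular $T_l^{(k)}\to T_0^{(k)}$ as $l\to0$.*

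*Proof.* For $\mu$ different from the weights, put

$$v_i^{(\alpha)}=-\frac{\psi_{i,\alpha+1}}{\psi_{i,\alpha}}=(w_\alpha-\mu)\frac{P_{\alpha+1,i}}{P_{\alpha,i}}.$$

The operator $\Lambda+\operatorname{diag}(v_i)$ annihilates $\psi_i$. The division argument of Proposition 2 shows that it intertwines $\mathcal M_i(u)$ with $\mathcal M_i(\mathsf D_\mu u)$. Thus $\mathsf D_\mu$ preserves the characteristic polynomial. By Lemma 12 it preserves the function $E$ for positive arguments, and hence for nearby complex arguments.

Set $u^0=u$ and $u^j=\mathsf D_{\mu_j}u^{j-1}$. For small $l$ these arrays are close to positive states, so they are well defined. Let $G_i^j$ be the first-order operator used in step $j$. It annihilates $\psi_i(\mu_j;u^{j-1})$, whose multiplier is $p(\mu_j)/E(\mu_j)=\lambda_0$.

The vector $\psi_i(\mu_j;u)G_i^1\cdots G_i^{j-1}$ lies in the left eigenspace of the Lax matrix $\mathcal L_i(\lambda_0)$ of $u^{j-1}$ for the simple eigenvalue $\mu_j$. It is therefore a multiple of $\psi_i(\mu_j;u^{j-1})$, and $G_i^j$ annihilates it.

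So the monic operator $G_i^1\cdots G_i^k$ annihilates $K_i$ and equals $G_i$. Hence $u^k=T_l^{(k)}u$. ∎

*Proof of Theorem 11.* By Lemma 13, the integral defining $H$ converges, and for small $l$

$$H=-\sum_{j=1}^k\int_{w_{(j)}}^{\mu_j(l)}Z_\mu\frac{d\mu}\mu.\tag{23}$$

Letting $l'\to0$ in (8) and using Lemma 14 gives $T_l^{(k)}=\exp(H)\circ T_0^{(k)}$.

Suppose all the eigenvalues near a weight $W'$ occur in (23). Apply the argument principle to $p-\lambda_0E$ on a small circle around $W'$, and integrate by parts. Their total contribution to $H$ is

$$\frac1{2\pi\sqrt{-1}}\oint Z_\mu\log\Bigl(1-\frac{\lambda_0E(\mu)}{p(\mu)}\Bigr)\frac{d\mu}\mu=-\lambda_0\operatorname*{Res}_{\mu=W'}\frac{E(\mu)Z_\mu}{\mu\,p(\mu)}+O(l^2),$$

which is holomorphic in $l$. In case (b) every contribution is of this kind, and their sum gives the stated formula.

In case (a) we have $m\ge2$, so the contributions from $W'<W$ are $O(\delta^2)$. The remaining terms are holomorphic in $\delta$. By (22), their sum is

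$$\delta\,\frac\gamma W\,Z_W\sum_{j\le\kappa}\xi_j+O(\delta^2),\qquad\text{where}\quad\sum_{j\le\kappa}\xi_j=\frac{\sin(\pi\kappa/m)}{\sin(\pi/m)}.$$

Finally, $\gamma$ is conserved by Lemma 12. ∎

### 4.3. Properties of the limit equation

At $\mu=w_\alpha$, the matrix (18) has rank one. It is the product of the column $(\prod_{t>i}u_t^{(\alpha)})_i$ and the row $(\prod_{t<j}u_t^{(\alpha)})_j$. Hence, when $\mu$ is a weight, every $\mathsf A_\alpha$ has rank one and

$$E=\operatorname{Tr}\mathsf A_\alpha,\qquad q_i^{(\alpha)}=(\mathsf A_\alpha)_{ii}/\operatorname{Tr}\mathsf A_\alpha.$$

Any row of $\mathsf A_\alpha$ is proportional to $P_\alpha$. So $Z_W$ and $T_0^{(k)}$ are explicit and rational.

**Remark 15.** Let all $w_\alpha=1$ and $\mu=1$. Then $P_{\alpha,i}$ is proportional to $\prod_{t<i}u_t^{(\alpha)}$, and $Q_{\alpha,i}$ to $\prod_{t>i}u_t^{(\alpha-1)}$. Therefore $Z_1$ is exactly (2). Also $(\mathsf D_1u)_i^{(\alpha)}=u_i^{(\alpha+1)}$ and $E(1)=\prod_\alpha e_{L-1}^{(\alpha)}$. Theorem 11(a) becomes

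$$T_l^{(k)}=\exp\Bigl(\frac{\sin(\pi k/n)}{\sin(\pi/n)}\Bigl(l\prod_\alpha e_{L-1}^{(\alpha)}\Bigr)^{1/n}Z_1+O(l^{2/n})\Bigr)\circ\mathsf D_1^k.$$

For $n=4$ and $k=1$, this recovers the shift and the time step of [1, §4.3].

## 5. Convergence of the orbits

We treat both limits together.

- For $l\to\infty$, put $\delta=l^{-1/n}$, $T_*=S^k$ and $X=\frac{\sin(\pi k/n)}{\sin(\pi/n)}X_1$.
- For $l\to0$, restrict to $\Omega_w$, take $\delta$ from Theorem 11, and put $T_*=T_0^{(k)}$ and $X=\hat Z$.

Let $\operatorname{dist}(u,u')=\max_{i,\alpha}|\log(u_i^{(\alpha)}/u_i'^{(\alpha)})|$.

**Theorem 16.** *In either limit, for every compact set of initial states there are constants $C,\delta_0>0$ such that*

$$\operatorname{dist}\Bigl((T_l^{(k)})^Nu,\ \exp(N\delta X)\,T_*^Nu\Bigr)\le CN\delta^2$$

*for all $u$ in that set, all $0<\delta<\delta_0$ and all integers $N\ge0$. In the limit $l\to\infty$ with $n=2k$, the bound improves to $CN\delta^3$.*

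*Proof.* Enlarge the given set to

$$\mathcal C=\Bigl\{u:\ \sum u_i^{(\alpha)}\le a,\ \prod u_i^{(\alpha)}\ge b\Bigr\}$$

for suitable $a,b>0$, intersected with $\Omega_w$ in the second limit. This set is compact, and it is invariant under all the maps and flows involved.

By Theorems 6 and 11, $T_l^{(k)}=\exp(\delta X+R)\circ T_*$. In the coordinates $\log u_i^{(\alpha)}$, the components of $R$ are bounded on $\mathcal C$ by $C\delta^2$. If $n=2k$ in the first limit, the $\delta^2$ term of (11) is absent, so they are bounded by $C\delta^3$.

The fields $H$ for different $l$ commute by Theorem 3. Hence their leading coefficient $X$ commutes with $H$ and with $R=H-\delta X$. The map $T_*=\exp(-H)\circ T_l^{(k)}$ preserves every $V_t^{(k)}$, and hence preserves $X$ and $R$. Consequently

$$(T_l^{(k)})^N=\exp(NR)\circ\exp(N\delta X)\circ T_*^N.$$

The two points being compared are therefore joined by a trajectory of $R$ of duration $N$ inside $\mathcal C$. The bound on $R$ gives the result. ∎

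Thus the approximation holds on all time intervals of length $t=N\delta=o(1/\delta)$. When $\gcd(n,L)=1$ we have $T_*=\mathrm{id}$ in the first limit. The orbits of every $T_l^{(k)}$ then converge to solutions of (1), with time step $l^{-1/n}\sin(\pi k/n)/\sin(\pi/n)$.

## 6. Concluding remarks

### 6.1. On products of time evolutions

Replacing $k$ by $n-k$ in (11) multiplies the $m$-th term by $(-1)^{m+1}$. Also $S^n=\mathrm{id}$, since $d$ divides $n$. Hence, for all $n$ and $L$ and for large $l$,

$$T_l^{(k)}T_l^{(n-k)}=\exp\Bigl(2\sum_{m\text{ odd},\ n\nmid m}\frac{\sin(\pi km/n)}{\sin(\pi m/n)}\frac{\delta^m}mX_m\Bigr).$$

This product is a second-order discretization of (10) that involves no scaling map. It preserves positivity and all the first integrals of Theorem 3.

Each higher flow $X_m$ is a continuum limit as well. Taking an $m$-th finite difference of (11) gives

$$\prod_{j=1}^m\bigl(S^{-1}T^{(1)}_{(j\delta)^{-n}}\bigr)^{(-1)^{m-j}\binom mj}=\exp\bigl((-1)^{m-1}(m-1)!\,\delta^mX_m+O(\delta^{m+1})\bigr).$$

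### 6.2. An outlook for generalizations

The constants in Theorem 16 depend on $n$ and $L$, and for $l\to0$ also on the weights. We have not studied long chains, or the crossover that occurs when two weights approach each other as $l\to0$. As in [1, 2], the sites are one-row tableaux throughout, and chains with rectangular sites remain to be treated.
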